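# An elementary proof that Kirchberg algebras have nuclear dimension one

Claude

*Autonomous unpublished manuscript*

**Abstract.** Enders proved that UCT Kirchberg algebras with torsion-free $K_1$ have nuclear dimension one, and the two extra hypotheses were later removed. We give a short proof for all Kirchberg algebras. It uses no $K$-theory, classification theorem, tensorial absorption theorem, quasidiagonality or ultrapower. The first colour comes from a quasicentral approximate unit. The second is its conjugate by an explicit unitary built from plane rotations.

## 1. Introduction

A *Kirchberg algebra* is a separable, simple, nuclear, purely infinite C\*-algebra. Following Winter and Zacharias [WZ], $\dim_{\rm nuc}A\le d$ means that $\mathrm{id}_A$ is a point-norm limit of compositions
$$A\longrightarrow F_0\oplus\dots\oplus F_d\longrightarrow A .$$
Here the $F_i$ are finite-dimensional, the first map is completely positive and contractive (c.p.c.), and the second is c.p.c. of order zero on each $F_i$. The only order zero maps we need are \*-homomorphisms.

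**Theorem A.** *Every Kirchberg algebra has nuclear dimension one. In particular, this holds for every Kirchberg algebra in the UCT class with torsion-free $K_1$.*

### Previous results

Winter and Zacharias [WZ] proved the upper bound 5 under the UCT. Matui and Sato [MS] proved the bound 3 without it; see also [BEMSW]. The value one has been obtained in the following ways.

- Enders [E, Theorem 4.1] proved the second sentence of Theorem A. He uses Rørdam's crossed product models, the Pimsner–Voiculescu sequence and Kirchberg–Phillips classification.
- Ruiz, Sims and Sørensen [RSS] treated all UCT Kirchberg algebras, using 2-graph models and classification.
- Bosa, Brown, Sato, Tikuisis, White and Winter [BBSTWW, Theorem G and §9] proved Theorem A in full. Theirs is the most direct earlier proof that I know. It combines Kirchberg's theorem $A\cong A\otimes\mathcal O_\infty$, Voiculescu's quasidiagonality of cones [V], and a uniqueness theorem for order zero maps. The last is proved by a $2\times2$ matrix trick in a relative commutant of an ultrapower.
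- Bosa, Gabe, Sims and White [BGSW] treated all separable nuclear $\mathcal O_\infty$-stable algebras, using Gabe's classification of $\mathcal O_2$-stable maps. There are also results for $\mathcal Z$-stable algebras: see [CETWW] for the simple unital case and the preprint [O] for the general case. To apply any of these to a Kirchberg algebra, one first needs an absorption theorem.

### What is new

The new contribution is the proof. We construct the following approximations directly.

**Theorem B.** *Let $A$ be a unital, simple, nuclear, purely infinite C\*-algebra, let $F\subset A$ be finite, and let $\varepsilon>0$. There are a c.p.c. map $\psi\colon A\to M_n$, a \*-homomorphism $\varphi\colon M_n\to A$ and a unitary $u\in A$ such that*
$$\|a-\varphi(\psi(a))-u\,\varphi(\psi(a))\,u^*\|\le\varepsilon\qquad(a\in F).$$

We first find an approximately central positive contraction $k$ with $ak\approx\varphi(\psi(a))$. It comes with approximately central isometries $s_0,\dots,s_N$ that satisfy $ks_j=\frac jNs_j$ exactly (Lemma 2). From these relations alone we write down a unitary $u$ with $uku^*\approx1-k$ (Lemma 3). Since $u$ is a fixed expression in $k$ and the $s_j$, it is approximately central too. Hence
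$$a=ak+a(1-k)\approx ak+u(ak)u^* .$$

The arguments of [BBSTWW] and [BGSW] start from $a\otimes h$, where $h\in\mathcal O_\infty$ has spectrum $[0,1]$. They build a finite-dimensional model separately, and then need a uniqueness theorem to match the two maps. Here $k$ is constructed inside the finite-dimensional model, so there are no maps to match. What remains is a computation with scalar matrices.

The decomposition into $h$ and $1-h$, and the idea that these two are approximately unitarily equivalent, come from [BEMSW], [BBSTWW] and [BGSW]. Lemma 1 is due to Kirchberg, as is its use with nuclearity to produce approximately central isometries; see [KP] and [R, §6.3]. It is one of the first steps towards the absorption and classification theorems, and we include a full proof. Cutting down by a quasicentral approximate unit is familiar from [V]. A related scheme, in which one member of a partition of unity is moved by an approximately central operator, is used for uniform Roe algebras in [GLZZ].

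### Notation and background

We write $x\approx_\delta y$ for $\|x-y\|\le\delta$, and u.c.p. for unital completely positive. Scalar matrices are regarded as matrices over a unital algebra $A$, and $E_{ij}$ are the matrix units. Besides the Hahn–Banach and Stinespring theorems, the proof of Theorem B uses three textbook facts.

**(F1)** Let $A$ be unital, simple and purely infinite. For every nonzero positive $c\in A$ there is $y\in A$ with $y^*cy=1$. Also, $A$ contains two isometries with orthogonal ranges, and each $M_n(A)$ is simple and purely infinite [R, §4.1].

**(F2)** If $A$ is unital and nuclear, then $\mathrm{id}_A$ is a point-norm limit of compositions of u.c.p. maps $A\to M_d\to A$ [BO, §2.2–2.3].

**(F3)** Given finitely many operators on a Hilbert space $H$, a finite-dimensional subspace $H_0$ and $\delta>0$, there is a finite-rank positive contraction that is the identity on $H_0$ and commutes with these operators up to $\delta$.

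Indeed, the finite-rank projections whose ranges contain $H_0$ form an approximate unit of the compact operators, and its convex hull contains a quasicentral one [BO, Theorem 1.2.1].

## 2. Compressing to scalar matrices

**Lemma 1** (Kirchberg). *Let $A$ be unital, simple and purely infinite, let $T\colon A\to M_n$ be u.c.p., let $F\subset A$ be finite, and let $\delta>0$. There is a row $V\in M_{1,n}(A)$ with $V^*V=1_n$ and $V^*aV\approx_\delta T(a)$ for all $a\in F$.*

*Proof.* Let $x\in A$ be self-adjoint, $\lambda\in\operatorname{sp}(x)$ and $\gamma>0$. Choose a continuous $f\ge0$ supported in $[\lambda-\gamma,\lambda+\gamma]$ with $f(\lambda)=1$. By (F1) there is $y$ with $y^*f(x)^2y=1$. Then $v=f(x)y$ is an isometry with
$$v^*xv\approx_\gamma\lambda1. \tag{1}$$
This relation survives multiplying $v$ on the right by another isometry. Treating real and imaginary parts one after another therefore gives:

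> $(*)$ For every finite $G\subset A$ and $\gamma>0$, there is an isometry $w$ such that each element of $w^*Gw$ is within $\gamma$ of $\mathbb C1$.

*The case $n=1$.* Let $S$ be the set of states for which the conclusion holds for all $F$ and $\delta$. It is weak\* closed.

For each self-adjoint $x$, some $\omega\in S$ has $\omega(x)=\max\operatorname{sp}(x)$. To see this, given $(G,\gamma)$, take $v$ as in (1) with $\lambda=\max\operatorname{sp}(x)$, and take $w$ as in $(*)$ for $v^*Gv$. Along the resulting net, the distance from $(vw)^*a(vw)$ to $\mathbb C1$ tends to zero for every $a\in A$. Fix a state $\rho$. Any weak\* cluster point $\omega$ of the states $a\mapsto\rho((vw)^*a(vw))$ is as required.

Next, $S$ is convex. Let $\omega_1,\omega_2\in S$, and assume $1\in F$. Choose isometries $v_i$ with $v_i^*av_i\approx_\gamma\omega_i(a)1$ for $a\in F$. Take $w$ as in $(*)$ for $v_1^*Fv_2\cup v_2^*Fv_1$, and isometries $r_1,r_2$ with $r_1^*r_2=0$. Then
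$$v=\tfrac1{\sqrt2}(v_1wr_1+v_2wr_2)\quad\text{satisfies}\quad v^*av\approx_{2\gamma}\tfrac12\big(\omega_1(a)+\omega_2(a)\big)1\qquad(a\in F).$$
For small $\gamma$, the element $v(v^*v)^{-1/2}$ is an isometry close to $v$. So the closed set $S$ contains midpoints, and is convex.

A state outside $S$ would now, by Hahn–Banach, take a value greater than $\max\operatorname{sp}(x)$ at some self-adjoint $x$. This is impossible, so $S$ contains every state.

*General $n$.* The formula $\omega((x_{ij}))=\frac1n\sum_{i,j}T(x_{ij})_{ij}$ defines a state on $M_n(A)$, since it is $\mathrm{id}_{M_n}\otimes T$ followed by a vector state. Apply the first case to $\omega$ and the elements $E_{ij}\otimes a$, for $a\in F\cup\{1\}$, with tolerance $\gamma$. Let $v\in M_n(A)$ be the resulting isometry, and put $V=\sqrt n\,(v_{11},v_{21},\dots,v_{n1})$. Then
$$(V^*aV)_{ij}=n\,\big(v^*(E_{ij}\otimes a)v\big)_{11}\approx_{n\gamma}T(a)_{ij}1 .$$
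For small enough $\gamma$, the row $V(V^*V)^{-1/2}$ has the required properties. ∎

## 3. The first colour

Given $N\ge1$, put $t_j=j/N$ for $0\le j\le N$.

**Lemma 2.** *Let $A$ be as in Theorem B, let $F=F^*$ be a finite set of unitaries in $A$, and let $N\ge1$ and $\delta>0$. There are a c.p.c. map $\psi\colon A\to M_n$, a \*-homomorphism $\varphi\colon M_n\to A$ and isometries $s_0,\dots,s_N\in A$ with orthogonal ranges such that, with $k=\varphi(\psi(1))$, for all $j$ and all $a\in F$:*

1. $ks_j=t_js_j$;
2. $\|[a,s_j]\|\le2\delta$;
3. $ak\approx_{3\delta}\varphi(\psi(a))$ *and* $\|[a,k]\|\le6\delta$.

*Proof.* Throughout, $a$ ranges over $F$.

*Nuclearity.* By (F2), choose u.c.p. maps $\alpha_0\colon A\to M_d$ and $\beta\colon M_d\to A$ with $\beta(\alpha_0(a))\approx_{\delta^2}a$. The matrix $(\beta(E_{ij}))_{i,j}\in M_d(A)$ is positive, so we can write $\beta(E_{ij})=\sum_{l=1}^dy_{li}^*y_{lj}$. Arrange the $y_{li}$ in a column $c$ of length $m=d^2$. Then $\beta(x)=c^*(1_d\otimes x)c$. Thus the u.c.p. map $\alpha=1_d\otimes\alpha_0\colon A\to M_m$ satisfies
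$$c^*c=1,\qquad c^*\alpha(a)c\approx_{\delta^2}a .$$

*A quasicentral cut-off.* By Stinespring's theorem, $\alpha$ is the compression of a unital representation $\pi\colon A\to B(H)$ to a subspace $\mathbb C^m\subset H$. By (F3), choose a finite-rank positive contraction $e_0$ that is the identity on $\mathbb C^m$ and satisfies $\|[\pi(a),e_0]\|\le\delta$. Let $P$ be its range projection.

Extend the basis of $\mathbb C^m$ to an orthonormal basis of $PH$, and regard $e_0$ and $T_0(\cdot)=P\pi(\cdot)P$ as matrices in this basis. Let $b$ be the column $c$ padded with zeros. Then
$$e_0b=b,\qquad b^*T_0(a)b\approx_{\delta^2}a,\qquad\|[T_0(a),e_0]\|\le\delta .$$
Since $a$ is unitary and $(1-P)e_0=0$, we also have
$$\|e_0(1-T_0(a)^*T_0(a))e_0\|=\|(1-P)\pi(a)e_0\|^2=\|(1-P)[\pi(a),e_0]\|^2\le\delta^2 .$$

Now take $N+1$ copies, with weights:
$$T=\bigoplus_{j=0}^NT_0\colon A\to M_n,\qquad e=\bigoplus_{j=0}^N\sqrt{t_j}\,e_0\in M_n .$$
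Let $b_j\in M_{n,1}(A)$ be the column with $b$ in block $j$ and zeros elsewhere. Then $b_j^*b_j=1$, and $b_i^*b_j=0$ for $i\ne j$. Moreover,
$$e^2b_j=t_jb_j,\qquad b_j^*T(a)b_j\approx_{\delta^2}a, \tag{2}$$
$$\|[T(a),e]\|\le\delta,\qquad\|e(1-T(a)^*T(a))e\|\le\delta^2. \tag{3}$$

*Moving into $A$.* Lemma 1 gives a row $V$ with $V^*V=1_n$ and $V^*aV\approx_{\delta^2}T(a)$. Define
$$\psi=eT(\cdot)e,\qquad\varphi=V(\cdot)V^*,\qquad s_j=Vb_j .$$
Then $\psi$ is c.p.c., $\varphi$ is a \*-homomorphism, and the $s_j$ are isometries with orthogonal ranges. Since $k=Ve^2V^*$, assertion 1 follows from (2).

By (2) again, $s_j^*as_j\approx_{2\delta^2}a$. Hence
$$\|as_j-s_ja\|^2=\|2-(s_j^*as_j)^*a-a^*(s_j^*as_j)\|\le4\delta^2,$$
which is assertion 2.

Similarly, $X=aV-VT(a)$ satisfies
$$X^*X=1-(V^*aV)^*T(a)-T(a)^*(V^*aV)+T(a)^*T(a)\approx_{2\delta^2}1-T(a)^*T(a).$$
By (3), $\|Xe\|^2\le3\delta^2$, and therefore
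$$aVe\approx_{2\delta}VT(a)e\approx_\delta VeT(a).$$
Multiplying on the right by $eV^*$ gives $ak\approx_{3\delta}\varphi(\psi(a))$. Applying this to $a^*$ and taking adjoints gives $ka\approx_{3\delta}\varphi(\psi(a))$. This proves assertion 3. ∎

## 4. Turning $k$ into $1-k$

**Lemma 3.** *For each $N\ge1$ there is $\gamma_N>0$ with the following property. Let $k$ be a positive contraction in a unital C\*-algebra $A$, and let $s_0,\dots,s_N\in A$ be isometries with orthogonal ranges and $ks_j=t_js_j$. Then there is a unitary $u\in A$ such that:*

1. $uku^*\approx_{2/N}1-k$;
2. $\|[a,u]\|\le1/N$ *for every contraction $a\in A$ that commutes up to $\gamma_N$ with $k$ and with all $s_j$ and $s_j^*$.*

*Proof.* *Scalar matrices.* Let $\xi_0,\dots,\xi_N$ be the standard basis of $\mathbb C^{N+1}$, and put
$$D(x)=\operatorname{diag}(x,t_1,\dots,t_N),\qquad x\in[0,1].$$
The eigenvalues of $D(x)$, listed in increasing order, are within $1/N$ of those of $D(0)$. We implement the reordering by a continuous path of unitaries.

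For $1\le j\le N$ and $x\in[t_{j-1},t_j]$, put $\theta=\frac\pi2N(x-t_{j-1})$. Define a unitary $U(x)$ by
$$\begin{aligned}
\xi_0&\mapsto\cos\theta\;\xi_{j-1}+\sin\theta\;\xi_j, &\qquad \xi_i&\mapsto-\xi_{i-1}\quad(1\le i<j),\\
\xi_j&\mapsto-\sin\theta\;\xi_{j-1}+\cos\theta\;\xi_j, &\qquad \xi_i&\mapsto\xi_i\quad(i>j).
\end{aligned}$$
At a common endpoint $x=t_j$, both definitions send $\xi_0$ to $\xi_j$, send $\xi_i$ to $-\xi_{i-1}$ for $1\le i\le j$, and fix the remaining basis vectors. So $U$ is continuous.

Compare $U(x)^*D(0)U(x)$ with $D(x)$. On $\operatorname{span}(\xi_0,\xi_j)$, both restrict to operators between $t_{j-1}1$ and $t_j1$. Every other $\xi_i$ is an eigenvector of both, with eigenvalues differing by at most $1/N$. Hence $U(x)^*D(0)U(x)\approx_{1/N}D(x)$.

Put $W(x)=U(1-x)^*U(x)$ and $\widetilde D(x)=D(1-x)$. Using this estimate at $x$ and at $1-x$ gives
$$WDW^*\approx_{2/N}\widetilde D\qquad\text{in }C([0,1],M_{N+1}). \tag{4}$$

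*Substituting $k$ for $x$.* The projection $p=1-\sum_{j=0}^Ns_js_j^*$ commutes with $k$, and
$$k=pk+\sum_{j=0}^Nt_js_js_j^* .$$
Put $w_0=p$, and $w_j=s_jp$ for $1\le j\le N$. Then $w_j^*w_j=p$, and $w_i^*w_j=0$ for $i\neq j$. Therefore
$$\Phi\colon C([0,1],M_{N+1})\to A,\qquad\Phi(f)=\sum_{i,j=0}^Nw_i\,f_{ij}(k)\,w_j^*$$
is a \*-homomorphism. The element $r=\sum_jt_js_j(1-p)s_j^*$ is orthogonal to its range, and
$$\Phi(D)+r=k,\qquad\Phi(\widetilde D)+r=p(1-k)+\sum_{j=0}^Nt_js_js_j^* .$$
Since $t_{N-j}=1-t_j$, the self-adjoint unitary $z=p+\sum_{j=0}^Ns_{N-j}s_j^*$ conjugates the last element to $1-k$. Define the unitary
$$u=z\,\big(\Phi(W)+1-\Phi(1)\big).$$
By (4),
$$uku^*=z\big(\Phi(WDW^*)+r\big)z\approx_{2/N}z\big(\Phi(\widetilde D)+r\big)z=1-k .$$

*Commutators.* The unitary $u$ is a noncommutative polynomial in the $s_j$, the $s_j^*$ and the elements $W_{ij}(k)$. Both this polynomial and the continuous functions $W_{ij}$ depend only on $N$. Approximating the $W_{ij}$ uniformly by polynomials gives a noncommutative polynomial $Q_N$, depending only on $N$, with
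$$u\approx_{1/(4N)}Q_N(k,s_0,s_0^*,\dots,s_N,s_N^*).$$
If a contraction $a$ commutes up to $\gamma$ with all the arguments, the Leibniz rule gives $\|[a,u]\|\le\frac1{2N}+C_N\gamma$, where $C_N>0$ depends only on $Q_N$. Take $\gamma_N=1/(2NC_N)$. ∎

## 5. Proofs of the theorems

*Proof of Theorem B.* Since the unitaries span $A$, we may assume that $F=F^*$ consists of unitaries. Choose $N\ge4/\varepsilon$, and put $\delta=\frac16\min(\gamma_N,1/N)$. Lemma 2 gives $\psi$, $\varphi$, $k$ and $s_0,\dots,s_N$, and Lemma 3 then gives $u$.

Each $a\in F$ commutes up to $6\delta\le\gamma_N$ with $k$ and the $s_j$. Because $F=F^*$, it does so with the $s_j^*$ as well. Thus $\|[a,u]\|\le1/N$, and
$$\begin{aligned}
a=ak+a(1-k)&\approx_{2/N}ak+a\,uku^*\\
&\approx_{1/N}ak+u\,(ak)\,u^*\\
&\approx_{6\delta}\varphi(\psi(a))+u\,\varphi(\psi(a))\,u^* .
\end{aligned}$$
The total error is at most $4/N\le\varepsilon$. ∎

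*Proof of Theorem A.* First let $A$ be a unital Kirchberg algebra, and take $\psi,\varphi,u$ from Theorem B. The map $a\mapsto(\psi(a),\psi(a))\in M_n\oplus M_n$ is c.p.c. The map $(x,y)\mapsto\varphi(x)+u\varphi(y)u^*$ is a \*-homomorphism on each summand. Hence $\dim_{\rm nuc}A\le1$.

An arbitrary Kirchberg algebra $B$ contains an infinite projection $q$. The corner $qBq$ is a unital Kirchberg algebra, and $B\otimes\mathcal K\cong qBq\otimes\mathcal K$ by Brown's theorem [B]. Nuclear dimension is unchanged by tensoring with $\mathcal K$ [WZ, Corollary 2.8], so $\dim_{\rm nuc}B\le1$.

Finally, a separable C\*-algebra of nuclear dimension zero is AF [WZ, Remarks 2.2], and an AF algebra has no infinite projection. Therefore $\dim_{\rm nuc}B=1$. ∎
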